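\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}

\title[Goksel's theorem on the critical orbit of $x^d+c$]{A short proof of Goksel's theorem on the critical orbit of $x^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the critical point of $x^d+c$ has tail size $m\geq 1$ and period $n$. Goksel proved that the $i$th point of its orbit is a unit if $n\nmid i$, and that an explicit power of this point is a unit times $d$ if $n\mid i$ and $d$ is prime. We give a short proof that uses only elementary divisibility. It needs no expansion of iterates, no rigid divisibility sequences and no $p$-adic analysis. The key observation is that the linear factors of certain differences of $d$th powers divide one another. The same observation recovers the extension to prime power degrees due to Benedetto and Goksel, and gives a formula for the nonzero valuations of the orbit in every degree.
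\end{abstract}

\subjclass[2020]{Primary 37P15; Secondary 11R09}
\keywords{Misiurewicz point, post-critically finite, dynamical unit}

\maketitle

\section{Introduction}

For a complex polynomial $f$ of degree at least $2$, write $f^k$ for its $k$-fold composite. One calls $f$ \textit{post-critically finite} (PCF) if each of its critical points visits only finitely many points under iteration. This note concerns $f(x)=x^d+c$ with $d\geq 2$, where there is a single orbit to follow:
$$a_i=f^i(0)\qquad (i\geq 0).$$
If this orbit is finite, let $a_m$ be its first periodic point and let $n$ be the least period of $a_m$. Then $f$ is said to have \textit{exact type $(m,n)$}, and $c$ is a \textit{Misiurewicz point} of that type if $m\geq 1$.

Milnor (\cite{Milnor}, Section 3) asked when two Misiurewicz points of the same type are Galois conjugate. Goksel settled the following cases as a consequence of the theorem that we reprove here.

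\begin{corollary}[\cite{Goksel}, Corollary 1.1]\label{cor}
The Misiurewicz points of exact type $(m,n)$ are all conjugate over $\mathbb{Q}$ if
\begin{enumerate}
\item[(i)] $n=1$ and $d$ is prime, or
\item[(ii)] $n=2$ and $d=2$.
\end{enumerate}
\end{corollary}

Buff, Epstein and Koch \cite{BEK} obtained further cases by means of resultants and reduction modulo a prime.

To state the theorem we need some notation. Put $K=\mathbb{Q}(c)$. The relation $a_{m+n}=a_m$ is a monic equation for $c$ over $\mathbb{Z}$, so $K$ is a number field and the orbit lies in its ring of integers $\OK$. Divisibility always refers to $\OK$, and $\id{a}$ stands for the ideal $a\OK$.

\begin{theorem}[\cite{Goksel}, Theorem 1.3]\label{main}
Suppose that $f(x)=x^d+c$ has exact type $(m,n)$ with $m\geq 1$, and let $i\geq 1$.
\begin{enumerate}
\item[(a)] For $n\nmid i$, the element $a_i$ is a unit of $\OK$.
\item[(b)] For $n\mid i$ and $d$ prime, $\id{a_i}^A=\id{d}$, with
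$$A=\begin{cases}
d^{m-1}(d-1) & \text{if } n\nmid m-1,\\
(d^{m-1}-1)(d-1) & \text{if } n\mid m-1.
\end{cases}$$
\end{enumerate}
\end{theorem}

We comment on the earlier proofs, and on what ours takes from them.

Goksel's proof uses the rigid divisibility of the sequence $(a_i)$, quoted from \cite{HJM}. For (b) it expands the iterates of $f$, controls their coefficients modulo $d$, and evaluates a double binomial sum. Benedetto and Goksel (\cite{BG}, Section 3) gave a second proof, valid for prime powers $d$. They work one place at a time, using a theorem on attracting cycles in non-archimedean disks, the radius of injectivity of $x^d$, and a Newton polygon. Recently Sano (\cite{Sano}, Section 4.1) gave a short proof of part (a) alone. It rests on the classical fact that $(f(x)-f(y))/(x-y)$ is a unit for distinct points $x,y$ of a cycle (see \cite{Milnor}, Section 3, and \cite{MS}). Our proof of (a) is the same argument as Sano's in condensed form, and we claim no novelty for it.

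Our contribution is the proof of (b). As in \cite{BG}, we follow the differences $a_{j+n}-a_j$ along the tail of the orbit and show that each is, up to a unit, the $d$th power of the one before. The $p$-adic form of this statement is (\cite{BG}, Lemma 3.5). We obtain it from the remark that \emph{two divisors of a number which are congruent modulo that number divide each other}, applied to the linear factors of $a_{j+n}^d-a_j^d$. That these factors generate the same ideal is found in (\cite{BG}, Proposition 4.2 and Lemma 4.3), where it comes after the local analysis and depends on it. Here it is proved first, in a few lines, and the local analysis becomes unnecessary.

The proof also gives, for every $d$, a sharper form of the divisibility $a_i\mid d$ of (\cite{Goksel}, Theorem 1.4).

\begin{theorem}\label{alld}
If $f(x)=x^d+c$ has exact type $(m,n)$ with $m\geq 1$, then $a_i^{d-1}\mid d$ for every $i\geq 1$.
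\end{theorem}

Section 2 proves these three statements without quoting any result. Section 3, which is not needed for them, applies the same method to composite $d$.

\section{Proofs of Main Results}

We write $u\mid v\mid w$ for a chain of divisibilities. Since $f$ has coefficients in $\OK$,
\begin{equation}\label{basic}
x-y\ \mid\ f^k(x)-f^k(y)\qquad (x,y\in\OK,\ k\geq 0).
\end{equation}
The first lemma contains part (a) of Theorem \ref{main} and reduces part (b) to $i=n$.

\begin{lemma}\label{orbit}
Let $f$ have exact type $(m,n)$, and let $i\geq 1$. Then $a_i$ is a unit if $n\nmid i$, and $\id{a_i}=\id{a_n}$ if $n\mid i$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $f^i(z)\equiv a_i \pmod z$ for all $z\in\OK$. So $f^i$ sends multiples of $a_i$ to multiples of $a_i$, and $a_i$ divides the two points $x=a_{mi}$ and $y=f^i(x)$ of the cycle.

If $n\nmid i$, then $x\neq y$, and $a_i$ is a unit because
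$$a_i(x-y)\ \mid\ x^d-y^d=f(x)-f(y)\ \mid\ f^n(x)-f^n(y)=x-y.$$

If $n\mid i$, then $x=f^i(x)\equiv a_i\pmod x$, so $x\mid a_i$. Hence $\id{a_i}=\id{x}$, and $x=a_{mn}$ is the same point for all multiples $i$ of $n$.
\end{proof}

The second lemma is the key step. It involves no dynamics.

\begin{lemma}\label{key}
Let $\omega\in\OK$ be a root of unity of prime order $p$. Let $a,x,y\in\OK$, with $a\neq 0$, satisfy
$$a\mid \omega-1,\qquad a\mid x-y,\qquad x^p-y^p\mid(\omega-1)a.$$
Then $\id{x^p-y^p}=\id{x-y}^p$.
\end{lemma}

\begin{proof}
The $p$ factors of $x^p-y^p=\prod_{k=0}^{p-1}(x-\omega^ky)$ are congruent to $x-y$ modulo $\omega-1$, so they are multiples of $a$. Let $u,u'$ be two of them, with different indices. Then $ua\mid uu'\mid(\omega-1)a$, so $u\mid\omega-1\mid u'-u$, and therefore $u\mid u'$. Thus all the factors generate the same ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
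By Lemma \ref{orbit}, only (b) with $i=n$ remains. Put $\delta_j=a_{j+n}-a_j$, so that
$$\delta_{j+1}=a_{j+n}^d-a_j^d,$$
and $\delta_j=0$ exactly when $j\geq m$. Since $\delta_0=a_n$ is nonzero, so is $\delta_1=a_n^d$, and hence $m\geq 2$. The points $a_{m+n-1}$ and $a_{m-1}$ are distinct and have the same $d$th power, so $a_{m+n-1}=\zeta a_{m-1}$ for a $d$th root of unity $\zeta\neq 1$ in $\OK$. As $a_{m-1}\mid a_n$ by Lemma \ref{orbit}, we have
\begin{equation}\label{chain}
a_n=\delta_0\ \mid\ \delta_1\ \mid\ \cdots\ \mid\ \delta_{m-1}=(\zeta-1)a_{m-1}\ \mid\ (\zeta-1)a_n.
\end{equation}
In particular $\delta_1=a_n^d$ divides the last term, that is,
\begin{equation}\label{first}
a_n^{d-1}\mid\zeta-1.
\end{equation}

Now let $d$ be prime. For $0\leq j\leq m-2$, \eqref{chain} and \eqref{first} give the hypotheses of Lemma \ref{key} with $(\omega,a,x,y)=(\zeta,a_n,a_{j+n},a_j)$. Hence $\id{\delta_{j+1}}=\id{\delta_j}^d$ for these $j$, and
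\begin{equation}\label{identity}
\id{a_n}^{d^{m-1}}=\id{\delta_{m-1}}=\id{\zeta-1}\id{a_{m-1}}.
\end{equation}
By Lemma \ref{orbit}, $\id{a_{m-1}}=\id{a_n}^{\varepsilon}$, where $\varepsilon=1$ if $n\mid m-1$ and $\varepsilon=0$ otherwise. Cancelling this factor and raising to the power $d-1$ gives
$$\id{a_n}^{(d^{m-1}-\varepsilon)(d-1)}=\id{\zeta-1}^{d-1}=\id{d}.$$
The last equality is the standard one: $d=\prod_{k=1}^{d-1}(1-\zeta^k)$, and $\id{1-\zeta^k}=\id{1-\zeta}$ because each of $\zeta,\zeta^k$ is a power of the other.
\end{proof}

We turn to the two remaining statements. The corollary follows by Goksel's comparison of degrees.

\begin{proof}[Proof of Corollary \ref{cor}]
Taking norms in $\id{a_n}^A=\id{d}$ shows that $A$ divides $[K:\mathbb{Q}]$. It is therefore enough to find a rational polynomial of degree $A$ vanishing at all Misiurewicz points of the given type. For $j\geq 1$, regard $a_j$ as a polynomial in $c$; it has degree $d^{j-1}$ and is divisible by $c$.

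In case (i) we have $a_m=\zeta a_{m-1}$, and we take $c^{1-d}\sum_{k=0}^{d-1}a_m^ka_{m-1}^{d-1-k}$. In case (ii) we have
$$0=a_{m+1}+a_{m-1}=(a_m+a_{m-1})(a_m-a_{m-1}+1),$$
and the first factor is nonzero since $a_{m+1}\neq a_m$. For even $m$ we take the second factor. For odd $m$ this factor also vanishes at $c=-1$, which has type $(0,2)$, and we take its quotient by $c+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alld}]
We proved \eqref{first} for every $d$. Reducing the equation $1+\zeta+\dots+\zeta^{d-1}=0$ modulo $\zeta-1$ gives $\zeta-1\mid d$. So $a_n^{d-1}\mid d$, and Lemma \ref{orbit} completes the proof.
\end{proof}

\begin{remark}
Lemma \ref{orbit} allows $m=0$, so it also covers the periodic case (\cite{Goksel}, Lemma 3.1).
\end{remark}

\section{Composite case}

Here $d\geq 2$ is arbitrary, $m\geq 1$, and $\delta_j$, $\zeta$, $\varepsilon$ are as in the proof of Theorem \ref{main}. Let $N$ be the order of $\zeta$. If $N$ is a power of a prime $p$, then $\id{\zeta-1}^{\varphi(N)}=\id{p}$, so part (a) below, together with Lemma \ref{orbit}, is the theorem of Benedetto and Goksel (\cite{BG}, Theorem 1.4). We do not know an earlier source for part (b) when $d$ is not a prime power.

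\begin{theorem}\label{composite}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] If $d$ is a prime power, then $\id{a_n}^{d^{m-1}-\varepsilon}=\id{\zeta-1}$.
\item[(b)] For any $d$, let $\mathfrak{p}$ be a prime ideal dividing $\id{a_n}$, with valuation $v$ and residue characteristic $p$. Let $q$ be the largest power of $p$ dividing $d$. Then $v(\zeta-1)=B\,v(a_n)$, where
$$B=dq^{m-2}-\varepsilon+(d-q)\sum_{\substack{1\leq j\leq m-2\\ n\mid j}}q^{m-2-j}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), let $p$ be the prime dividing $d$. In both cases $p\mid N$; in case (b) this is because $a_n\mid\zeta-1\mid N$. Choose a power $\omega$ of $\zeta$ of order $p$, so that $\zeta-1\mid\omega-1$. Write $d=q\ell$ with $q=p^e$ and $p\nmid\ell$.

For $0\leq j\leq m-2$ and $0\leq s<e$, the elements $x=a_{j+n}^{\ell p^s}$ and $y=a_j^{\ell p^s}$ satisfy $\delta_j\mid x-y$ and $x^p-y^p\mid\delta_{j+1}$. By \eqref{chain} and \eqref{first}, Lemma \ref{key} applies to them with $a=a_n$. Using it for each $s$ gives
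\begin{equation}\label{steps}
\id{\delta_{j+1}}=\id{a_{j+n}^\ell-a_j^\ell}^q.
\end{equation}
If $\ell=1$, this yields \eqref{identity} as before, and (a) follows.

For (b), let $1\leq j\leq m-2$. Since $a_j\mid a_n$ and $a_n^2\mid\delta_j$, the quotient $u=a_{j+n}/a_j=1+\delta_j/a_j$ is integral and congruent to $1$ modulo $\mathfrak{p}$. In
$$a_{j+n}^\ell-a_j^\ell=\delta_j\,a_j^{\ell-1}(1+u+\dots+u^{\ell-1})$$
the last factor is thus congruent to $\ell$, and has valuation $0$. So \eqref{steps} becomes
$$v(\delta_{j+1})=q\,v(\delta_j)+(d-q)\,v(a_j).$$
Starting from $v(\delta_1)=d\,v(a_n)$ and reading $v(a_j)$ from Lemma \ref{orbit}, we find $v(\delta_{m-1})=(B+\varepsilon)v(a_n)$. On the other hand, $\delta_{m-1}=(\zeta-1)a_{m-1}$ has valuation $v(\zeta-1)+\varepsilon\,v(a_n)$.
\end{proof}

\begin{remark}
For $(d,m,n)=(6,3,1)$ and $\zeta=-1$ we have $q=2$ and $B=15$. This can be checked directly. The equation $a_3=-a_2$ says that $t=c^5$ satisfies
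$$t^3(t^4+6t^3+15t^2+20t+15)=-2(3t^2+t+1),$$
so $3v(t)=v(2)$ at every prime dividing $c$.
\end{remark}

\end{document}
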